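# Cactus relations for quantized symplectic resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the wall-crossing and cross-walling bijections attached to a quantized conical symplectic resolution satisfy the relations of cactus groupoids. This was predicted by Losev, who proved it for Springer resolutions. Our result on wall-crossing holds for all resolutions, all quantization parameters and all simple holonomic modules. The main tool is homological duality on partial resolutions. It shows that crossing any face is a perverse equivalence, and it computes the shifts from the supports.

## 1. Introduction

### 1.1. Bijections from derived equivalences

A derived equivalence usually says little about individual simple objects. The perverse equivalences of Chuang and Rouquier [CR] are an exception. Up to shifts they are exact on the layers of a filtration, and so they match the simple objects of the two categories.

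The basic example is the principal block of the BGG category $\mathcal O$, whose simples are labelled by the Weyl group $W$. The braid group acts on its derived category by twisting functors. The functor attached to the longest element of a parabolic subgroup is perverse, so it permutes $W$. Losev [L1] proved that these permutations define an action of the cactus group of $W$. In type A they are partial Schützenberger involutions. Shuffling functors give a second action, which commutes with the first.

### 1.2. Losev's problem

The BGG category is attached to the Springer resolution. Braden, Licata, Proudfoot and Webster [BPW, BLPW] extended it to other conical symplectic resolutions. Twisting and shuffling then become *wall-crossing* and *cross-walling* functors. Each family is indexed by pairs of chambers of a real hyperplane arrangement.

In [L1], Losev predicted that both families give bijections satisfying the relations of the cactus groupoid of the arrangement. He also predicted that the cross-walling bijections preserve left cells. Wall-crossing bijections form one side of a combinatorial version of the Bezrukavnikov–Okounkov conjecture, see [KR].

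Cactus relations are known in settings with more algebraic structure. These include cells in Coxeter groups [Bo], categorical actions of simply laced Lie algebras [HLLY], and modular representations of semisimple Lie algebras [L4].

Perversity of wall-crossing was studied for quiver varieties in [BL]. It was proved in [L3] for resolutions with conical slices, with filtrations given by ideals that are constructed by deforming the parameter. Cross-walling functors were shown to be equivalences in [L2]. We do not know of an earlier proof of their perversity for general faces.

The goal of this paper is to prove Losev's predictions for all conical symplectic resolutions.

### 1.3. Cactus groupoids and perverse equivalences

Let $\mathcal H$ be a finite arrangement of linear hyperplanes in a real vector space. Faces are relatively open, and $E\le F$ means $E\subset\overline F$. Let $\mathcal H_F$ be the set of hyperplanes containing $F$.

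For $E\le F$, let $F^E$ be the face containing $e-\epsilon f$, where $e\in E$, $f\in F$ and $\epsilon>0$ is small. Its sign vector is that of $F$, reversed on $\mathcal H_E$. In particular, $C^F$ is the chamber opposite to a chamber $C$ across its face $F$.

The *cactus groupoid* $\operatorname{Cact}(\mathcal H)$ has the chambers as objects. It is generated by arrows $s_{F,C}:C\to C^F$ for $F\le C$, subject to the following relations.

* **(C1)** $s_{F,C^F}\,s_{F,C}=1$.
* **(C2)** $s_{E,C^F}\,s_{F,C}=s_{F^E,C^E}\,s_{E,C}$ for $E\le F\le C$.
* **(C3)** $s_{E,C}=s_{F_2^E,C^{F_1}}\,s_{F_1,C}$ if $E\le F_i\le C$ for $i=1,2$ and $\mathcal H_E=\mathcal H_{F_1}\sqcup\mathcal H_{F_2}$.

For a Coxeter arrangement, the quotient by $W$ is the cactus group of [DJS, L1].

Now let $\mathcal D$ be a triangulated category with a bounded t-structure whose heart $\mathcal C$ has finite length. Let $\delta:\operatorname{Irr}\mathcal C\to\mathbb Z$ be a function with finite image. Write $\mathcal C_j$ for the Serre subcategory generated by the simples with $\delta\ge j$. Write $\mathcal D_j$ for the category of objects with cohomology in $\mathcal C_j$. Let $\mathcal D',\mathcal C',\delta'$ be similar data.

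**Definition 1.1.** An equivalence $\Phi:\mathcal D\to\mathcal D'$ is *perverse* with respect to $\delta,\delta'$ if the following hold for all $j$.

* (a) $\Phi$ restricts to an equivalence $\mathcal D_j\to\mathcal D'_j$.
* (b) For $M\in\mathcal C_j$, we have $H^i(\Phi M)=0$ if $i>-j$, and $H^i(\Phi M)\in\mathcal C'_{j+1}$ if $i<-j$.

In this case $\Phi[-j]$ induces a t-exact equivalence $\mathcal D_j/\mathcal D_{j+1}\to\mathcal D'_j/\mathcal D'_{j+1}$. So there is a bijection $\phi:\operatorname{Irr}\mathcal C\to\operatorname{Irr}\mathcal C'$ with $\delta'\phi=\delta$ and

$$[\Phi L]\equiv(-1)^j[\phi L]\pmod{K_0(\mathcal C'_{j+1})}\quad\text{whenever }\delta(L)=j.\tag{1.1}$$

### 1.4. Symplectic resolutions and their quantizations

Let $\rho:X\to X_0$ be a conical symplectic resolution of dimension $2d$ over $\mathbb C$. Set $\mathfrak p=H^2(X,\mathbb C)$ and $\Lambda=\operatorname{Pic}X\subset\mathfrak p$. Let $\mathcal H_X$ be Namikawa's arrangement in $\mathfrak p_{\mathbb R}$. A chamber $C$ is the ample cone of a resolution $X^C$ of $X_0$. A face $F\le C$ determines a partial contraction $\pi:X^C\to Y_F$.

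Each $\lambda\in\mathfrak p$ gives a quantization $\mathcal A^C_\lambda$ of $X^C$, with algebra of global sections $A_\lambda$. Fix $\lambda_0\in\mathfrak p$. The categories of coherent $\mathcal A^C_\lambda$-modules with $\lambda\in\lambda_0+\Lambda$ are identified by translation, and we denote any of them by $\operatorname{Coh}^C$. Let $\operatorname{Hol}^C$ be the subcategory of holonomic modules. The wall-crossing functors are equivalences

$$\mathfrak{WC}_{C'\leftarrow C}:D^b(\operatorname{Coh}^C)\to D^b(\operatorname{Coh}^{C'}).$$

For cross-walling, assume in addition that a torus $T$ acts on $X$ in a Hamiltonian way, commutes with the conical action, and has finitely many fixed points. The kernels of the tangent weights at the fixed points form an arrangement $\mathcal H_T$. We represent its chambers by generic cocharacters $\nu$. There are categories $\mathcal O^C_\nu\subset\operatorname{Hol}^C$ and cross-walling functors

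$$\mathfrak{CW}_{\nu'\leftarrow\nu}:D^b(\mathcal O^C_\nu)\to D^b(\mathcal O^C_{\nu'}).$$

We view $\mathcal O_\nu^C$ as a category of $A_\lambda$-modules, with $\lambda$ deep in $C$. The definitions are recalled in Section 2.

### 1.5. Main results

**Theorem 1.2.** Let $X$ and $\lambda_0$ be arbitrary.

1. For $F\le C$, the functor $\mathfrak{WC}_{C^F\leftarrow C}$ restricts to a perverse equivalence between the categories of complexes with holonomic cohomology. On both sides the function is
$$\delta_F(L)=d-\dim\pi(\operatorname{Supp}L).$$
2. The resulting bijections define an action of $\operatorname{Cact}(\mathcal H_X)$ on the sets $\operatorname{Irr}\operatorname{Hol}^C$. The bijection for $F$ preserves the subvariety $\pi(\operatorname{Supp}L)\subset Y_F$.

For a face $F$ of $\mathcal H_T$, choose a cocharacter $\nu_0\in F$. Let $h\in A_\lambda$ be its Hamiltonian and $A^0$ the centralizer of $h$. For $M\in\mathcal O^C_\nu$ with $F\le\nu$, let $\kappa_F(M)$ be the largest Gelfand–Kirillov dimension of a generalized $h$-eigenspace of $M$, viewed as an $A^0$-module.

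**Theorem 1.3.** Suppose that $T$ is as above.

1. For $F\le\nu$, the functor $\mathfrak{CW}_{\nu\leftarrow\nu^F}^{-1}$ is perverse with respect to the function $-\kappa_F$ on both sides.
2. The resulting bijections define an action of $\operatorname{Cact}(\mathcal H_T)$ on the sets $\operatorname{Irr}\mathcal O^C_\nu$.
3. They preserve annihilators, that is, left cells.
4. The bijections of Theorem 1.2 preserve the categories $\mathcal O$ and commute with the cross-walling bijections.

For $F=\{0\}$ and quiver varieties, Theorem 1.2(1) goes back to [BL, Section 9], where the long wall-crossing functor is compared with homological duality. Our proof uses a relative form of that comparison. It needs no assumption on slices.

### 1.6. Content of the paper

Section 2 states the results that we quote. Section 3 reduces the cactus relations to three claims and outlines the proof. The reduction is proved in Section 4.

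In Section 5 we prove a localization result on partial resolutions. Sections 6 and 7 verify the claims for wall-crossing and cross-walling, respectively. Section 8 completes the proofs and lists what remains open.

### 1.7. Notation

| Symbol | Meaning |
|---|---|
| $A_\lambda$ | global sections of $\mathcal A^C_\lambda$ |
| $\bar{\mathcal A}_\lambda$ | the quantization $\pi_*\mathcal A_\lambda^C$ of $Y_F$ |
| $F^E$ | the face opposite to $F$ across $E$ |
| $\mathcal L^C_{\lambda,\chi}$ | the quantization of the line bundle $\mathcal O(\chi)$ |
| $M(\chi)$ | the translate of a module $M$ by $\chi$ |
| $[M]$ | the class of $M$ in $K_0$ |
| $P^\vee$ | the dual of a complex of projective modules |
| $\operatorname{Supp}$ | singular support; for a complex, that of its cohomology |
| $\mathcal X^C$ | the universal deformation of $X^C$ |

## 2. Preliminaries on symplectic resolutions and their quantizations

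### 2.1. Deformations and partial resolutions

By [Na], the universal deformations $\mathcal X^C\to\mathfrak p$ are small projective crepant resolutions of one affine variety. So they share an open subset $\mathcal X^\circ$ whose complement has codimension at least $2$ in each of them. This identifies their Picard groups with $\Lambda$.

Let $F\le C$ and $\mu\in F\cap\Lambda$. The line bundle $\mathcal O(\mu)$ on $\mathcal X^C$ is semiample. Its sections can be computed on $\mathcal X^\circ$. Hence

$$\mathcal Y_F=\operatorname{Proj}\bigoplus_{k\geq 0}\Gamma(\mathcal O(k\mu))$$

is the same for all chambers $C\ge F$.

The morphism $\pi:\mathcal X^C\to\mathcal Y_F$ is crepant. So $\mathcal Y_F$ has rational Gorenstein singularities and $R\pi_*\mathcal O=\mathcal O$. Apply $R\pi_*$ to the Koszul complex of the origin in $\mathfrak p$. We see that the zero fiber $Y_F$ is a Gorenstein variety of dimension $2d$ and that $R\pi_*\mathcal O_{X^C}=\mathcal O_{Y_F}$. For $F=\{0\}$ we get $Y_F=X_0$.

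### 2.2. Quantizations

All our sheaves live in the conical topology and carry complete separated filtrations. A module is *coherent* if it has such a filtration with coherent associated graded. Cohomology is computed by Čech complexes of conical affine covers. Completeness gives the following standard principle.

> If $H^i(U,\operatorname{gr}M)=0$ for $i>0$, then $H^i(U,M)=0$ for $i>0$, and $\operatorname{gr}\Gamma(U,M)=\Gamma(U,\operatorname{gr}M)$.

The sheaves $\mathcal A^C_\lambda$ are specializations of a quantization $\mathcal A^C_{\mathfrak p}$ of $\mathcal X^C$. For $\chi\in\Lambda$, the line bundle $\mathcal O(\chi)$ quantizes to an invertible $\mathcal A^C_{\lambda+\chi}$-$\mathcal A^C_\lambda$-bimodule $\mathcal L^C_{\lambda,\chi}$. This is a specialization of a family $\mathcal L^C_{\mathfrak p,\chi}$.

Tensoring with these bimodules gives the translations $M\mapsto M(\chi)$. Note that translation by $\chi$ adds $\chi$ to the parameter of a left module and subtracts $\chi$ from the parameter of a right module.

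We say that *abelian localization* holds if $\Gamma$ is an equivalence from coherent modules to finitely generated $A_\lambda$-modules. In that case $A_\lambda$ has finite global dimension and coherent modules have no higher cohomology.

We use the following results of [BPW].

* **(Q1)** The restrictions of $\mathcal A^C_{\mathfrak p}$ and $\mathcal L^C_{\mathfrak p,\chi}$ to $\mathcal X^\circ$ do not depend on $C$. In particular, neither do $A_{\mathfrak p}=\Gamma(\mathcal A^C_{\mathfrak p})$, $A_\lambda$ and $\Gamma(\mathcal L^C_{\mathfrak p,\chi})$. See [BPW, Section 3 and Proposition 6.23], and also [BL, Section 3.2].
* **(Q2)** Let $\lambda\in\mathfrak p$, $\chi\in C\cap\Lambda$ and $k\gg0$. Then abelian localization holds for $\mathcal A^C_{\lambda+k\chi}$. Moreover, $R\Gamma$ is a derived equivalence for $\mathcal A^{C'}_{\lambda+k\chi}$, for every chamber $C'$. See [BPW, Theorem A and Corollary 5.17]. Applied to the opposite sheaves, this gives abelian localization for right $\mathcal A^C_{\lambda-k\chi}$-modules.
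* **(Q3)** The cohomology groups of $\mathcal L^C_{\mathfrak p,\chi}$ are Harish-Chandra bimodules. If $B$ is Harish-Chandra and $N$ is finitely generated, then the modules $\operatorname{Tor}_i(B,N)$ are finitely generated and supported in $\operatorname{Supp}N$. See [BPW, Section 6].

Here a bimodule is *Harish-Chandra* if it has a good filtration for which the left and right actions on the associated graded coincide.

### 2.3. Supports and duality

Supports of coherent modules on $X^C$ are coisotropic, by Gabber's theorem. A module is *holonomic* if its support is isotropic. Holonomic modules have finite length, because their characteristic cycles are additive.

If $Z\subset X^C$ is isotropic, then so is the preimage of $\rho(Z)$ in any $X^{C'}$; see [Ka] and [L5, Appendix]. We call a finitely generated $A_\lambda$-module holonomic if the preimage of its support is isotropic.

**Lemma 2.1.** Let $\mathcal B$ be a quantization of a Gorenstein variety of dimension $2d$, and let $M$ be a coherent $\mathcal B$-module.

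1. $\mathcal Ext^i(M,\mathcal B)=0$ for $i<2d-\dim\operatorname{Supp}M$.
2. The support of $\mathcal Ext^i(M,\mathcal B)$ lies in $\operatorname{Supp}M$ and has dimension at most $2d-i$.
3. If the variety is $X^C$ and $M$ is holonomic, then $\mathcal Ext^i(M,\mathcal B)=0$ for $i\ne d$.

*Proof.* Locally, $\mathcal Ext^i(M,\mathcal B)$ has a good filtration whose associated graded is a subquotient of $\mathcal Ext^i(\operatorname{gr}M,\mathcal O)$, see [Bj]. So (1) and (2) follow from the same statements for Gorenstein rings. Part (3) follows from them, since a nonzero coisotropic subvariety has dimension at least $d$. ∎

### 2.4. Wall-crossing functors

For each chamber $C$, fix $\chi\in C\cap\Lambda$ and put $\lambda_C=\lambda_0+k\chi$ with $k\gg0$. By definition,

$$\mathfrak{WC}_{C'\leftarrow C}(M)=\mathcal A^{C'}_{\lambda_C}\otimes^L_{A_{\lambda_C}}\Gamma(M),$$

where $M$ is viewed as an $\mathcal A^C_{\lambda_C}$-module. This is an equivalence by (Q2). It does not depend on the choices.

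Call a triple of chambers $(C,C',C'')$ *reduced* if no hyperplane separates $C'$ from both $C$ and $C''$.

* **(Q4)** For a reduced triple, $\mathfrak{WC}_{C''\leftarrow C'}\mathfrak{WC}_{C'\leftarrow C}\cong\mathfrak{WC}_{C''\leftarrow C}$. See [BPW, Theorem 6.35 and its proof].

### 2.5. Categories $\mathcal O$ and cross-walling functors

This subsection is not needed for Theorem 1.2. Fix $C$ and write $A=A_{\lambda_C}$.

A cocharacter of $T$ defines a grading $A=\bigoplus A^i$. For generic $\nu$, the category $\mathcal O_\nu=\mathcal O^C_\nu$ consists of the finitely generated modules on which the positive part of $A$ acts locally nilpotently. It depends only on the chamber of $\nu$.

The following facts hold once $k$ is large. The first is in [BLPW, Sections 5, 6] and [L2]. The others are in [L2, Sections 5–7].

* **(O1)** The category $\mathcal O_\nu$ is highest weight, with standard objects $\Delta_\nu(p)$ and costandard objects $\nabla_\nu(p)$ for $p\in X^T$. We have $[\Delta_\nu(p)]=[\nabla_\nu(p)]$. The functor $D^b(\mathcal O_\nu)\to D^b(A\text{-mod})$ is fully faithful. Derived tensor products with Harish-Chandra bimodules, and derived Homs from them, preserve the categories $D^b(\mathcal O_\nu)$. In particular, so do the functors $\mathfrak{WC}^{\pm1}$.
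* **(O2)** There are equivalences $\mathfrak{CW}_{\nu'\leftarrow\nu}$ characterized by
$$\operatorname{Hom}(\mathfrak{CW}_{\nu'\leftarrow\nu}M,N)=\operatorname{Hom}_{D^b(A\text{-mod})}(M,N),\qquad N\in D^b(\mathcal O_{\nu'}).$$
They satisfy the analog of (Q4).
* **(O3)** The long functors are Ringel dualities. Namely, $\mathfrak{CW}_{-\nu\leftarrow\nu}\nabla_\nu(p)\cong\Delta_{-\nu}(p)[d]$, and $\mathfrak{WC}_{-C\leftarrow C}$ maps the standard objects bijectively to the costandard ones.
* **(O4)** Let $\nu_0$ lie in the closures of the chambers of $\nu$ and $\nu'$. Grade $A$ by $\nu_0$ and set $\underline A=A^0/\sum_{i>0}A^{-i}A^i$. Then $\underline A=\prod_ZA^Z$, where $Z$ runs over the components of $X^{\nu_0}$. Each $Z$ is a conical symplectic resolution, and $A^Z$ is a quantized algebra of $Z$ to which (O1)–(O3) apply. Parabolic induction $\Delta(N)=A\otimes_{A^{\ge0}}N$ is an exact functor $\mathcal O_\nu(\underline A)\to\mathcal O_\nu(A)$. Finally,
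$$\mathfrak{CW}_{\nu'\leftarrow\nu}\circ\Delta\cong\Delta\circ\underline{\mathfrak{CW}}_{\nu'\leftarrow\nu},$$
where the underlined functor is cross-walling for $\underline A$.

## 3. Roadmap

Let $\mathcal H$ be an arrangement. Suppose that each chamber $C$ carries a category $\mathcal D^C$ as in Section 1.3, and that we are given equivalences $\Phi_{C'\leftarrow C}:\mathcal D^C\to\mathcal D^{C'}$. Consider the following claims.

* **(I)** For a reduced triple, $\Phi_{C''\leftarrow C'}\Phi_{C'\leftarrow C}\cong\Phi_{C''\leftarrow C}$.
* **(II)** There are functions $\delta_{F,C}$, for $F\le C$, such that $\Phi_{C^F\leftarrow C}$ is perverse with respect to $\delta_{F,C}$ and $\delta_{F,C^F}$.
* **(III)** The functor $\Phi_{C\leftarrow C^F}\Phi_{C^F\leftarrow C}$ acts on $K_0$ as the identity.

**Proposition 3.1.** If (I)–(III) hold, then the bijections $\phi_{F,C}$ induced by the functors $\Phi_{C^F\leftarrow C}$ satisfy (C1)–(C3).

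As in [L1, HLLY], the relations come from commuting perverse equivalences. We need to know that each of them preserves the filtration of the other. We get this by reading the filtration off the iterates of a full twist.

Claim (I) is known for both families of functors. The main work is (II) for wall-crossing. For suitable $\lambda$, the direct image to $Y_F$ is exact on *left* modules on $X^C$ and on *right* modules on $X^{C^F}$. Therefore wall-crossing is duality on $Y_F$ followed by duality on $X^{C^F}$. The second duality is exact on holonomic modules, up to a shift. The first one is governed by the dimension of support.

For cross-walling, we deduce (II) from the wall-crossing result on the fixed components $Z$, using parabolic induction.

## 4. Perverse equivalences and cactus relations

### 4.1. Perverse pairs

A *perverse pair* consists of equivalences $\Phi:\mathcal D\to\mathcal D'$ and $\Phi^-:\mathcal D'\to\mathcal D$ with two properties. They are perverse with respect to $\delta,\delta'$ and $\delta',\delta$, respectively. And $\Phi^-\Phi$ acts trivially on $K_0$. By (1.1), the two bijections of a perverse pair are mutually inverse.

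**Lemma 4.1.** Let $S=\Phi^-\Phi$. An object $M\in\mathcal D$ lies in $\mathcal D_j$ if and only if there is $c$ such that $S^nM\in\mathcal D^{\le c-2jn}$ for all $n\ge0$.

*Proof.* By Definition 1.1, the functor $S$ maps $\mathcal D_j\cap\mathcal D^{\le c}$ into $\mathcal D_j\cap\mathcal D^{\le c-2j}$. This proves one implication.

Now suppose that $M\in\mathcal D_i\setminus\mathcal D_{i+1}$ with $i<j$. Choose $m$ with $H^m(M)\notin\mathcal C_{i+1}$. The functor $S[-2i]$ induces a t-exact autoequivalence of $\mathcal D_i/\mathcal D_{i+1}$. So $H^{m-2in}(S^nM)\ne0$ for all $n$, and the bound fails. ∎

### 4.2. Commuting squares

Consider four categories placed at the corners of a square, with a perverse pair on each side. Every corner then has two functions on its simples: $\delta$ for the horizontal pair and $\varepsilon$ for the vertical pair.

Write $\Phi$ for any of the horizontal functors and $G$ for any of the vertical ones. Write $\phi$ and $g$ for their bijections.

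**Lemma 4.2.** Suppose that $\Phi G\cong G\Phi$ starting from each of the four corners. Then $\phi g=g\phi$. Moreover, for a simple $L$, the class $[\phi gL]$ occurs in $[\Phi GL]$ with coefficient $\pm1$.

*Proof.* The functor $G$ intertwines the horizontal squares $S=\Phi\Phi$. It also maps $\mathcal D^{\le c}$ into $\mathcal D^{\le c-\min\varepsilon}$. By Lemma 4.1, $G$ preserves the subcategories $\mathcal D_j$ defined by $\delta$.

Since $gL$ is a constituent of the cohomology of $GL$, we get $\delta(gL)\ge\delta(L)$. The opposite vertical functor gives the reverse inequality. By symmetry, $\Phi$ preserves the filtration defined by $\varepsilon$, and $\phi$ preserves $\varepsilon$.

Let $(\delta(L),\varepsilon(L))=(j,k)$. At each corner, let $U\subset K_0$ be spanned by the simples with $\delta\ge j$, $\varepsilon\ge k$ and $(\delta,\varepsilon)\ne(j,k)$. All our functors preserve these subgroups. By (1.1),

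$$[\Phi GL]\equiv(-1)^{j+k}[\phi gL],\qquad [G\Phi L]\equiv(-1)^{j+k}[g\phi L]\pmod U.$$

Neither $[\phi gL]$ nor $[g\phi L]$ lies in $U$. The lemma follows. ∎

### 4.3. Proof of Proposition 3.1

By (II) and (III), the two functors crossing a face form a perverse pair. This gives (C1).

*Step 1: relation (C2).* Let $E\le F\le C$ and put $C'=(C^F)^E=(C^E)^{F^E}$. The three consecutive steps in

$$C\to C^F\to C^E\to C'$$

reverse the signs on $\mathcal H_F$, on $\mathcal H_E\setminus\mathcal H_F$, and on $\mathcal H_F$. So the triples $(C,C^F,C^E)$ and $(C^F,C^E,C')$ are reduced. By (I),

$$\Phi_{C'\leftarrow C^F}\Phi_{C^F\leftarrow C}\cong\Phi_{C'\leftarrow C^E}\Phi_{C^E\leftarrow C^F}\Phi_{C^F\leftarrow C}\cong\Phi_{C'\leftarrow C^E}\Phi_{C^E\leftarrow C}.$$

The same computation applies with $(C,F)$ replaced by $(C^F,F)$, $(C^E,F^E)$ or $(C',F^E)$. So Lemma 4.2 applies to the square with corners $C,C^F,C^E,C'$. It gives (C2).

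*Step 2: relation (C3).* Now $\mathcal H_E=\mathcal H_{F_1}\sqcup\mathcal H_{F_2}$. Consider the square with corners $C,C^{F_1},C^{F_2},C^E$. Its horizontal sides cross $F_1$ and $F_1^E$, and its vertical sides cross $F_2$ and $F_2^E$.

Any path along two adjacent sides is reduced. By (I), both compositions from a corner equal the functor that crosses $E$. So Lemma 4.2 applies, and $\phi gL$ is a constituent of the cohomology of $\Phi_{C^E\leftarrow C}L$. Therefore

$$\delta_{E,C^E}(\phi gL)\ge\delta_{E,C}(L).$$

The same argument at the corner $C^E$ applies to the inverse of $\phi g$. Hence equality holds. By (1.1), $\phi gL=\phi_{E,C}L$. ∎

## 5. Localization on partial resolutions

Fix $F\le C$ and write $Y=Y_F$.

### 5.1. The quantization of $Y$

**Lemma 5.1.** The sheaf $\bar{\mathcal A}_\lambda=\pi_*\mathcal A^C_\lambda$ is a quantization of $Y$. Together with the homomorphism $A_\lambda\to\bar{\mathcal A}_\lambda$, it is independent of the chamber $C\ge F$.

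*Proof.* The first claim follows from $R\pi_*\mathcal O=\mathcal O$.

Let $U\subset\mathcal X^C$ be the preimage of a conical affine open subset of $\mathcal Y_F$, and put $U^\circ=U\cap\mathcal X^\circ$. Then

$$\operatorname{gr}\Gamma(U,\mathcal A^C_{\mathfrak p})=\Gamma(U,\mathcal O)=\Gamma(U^\circ,\mathcal O)\supset\operatorname{gr}\Gamma(U^\circ,\mathcal A^C_{\mathfrak p}).$$

So restriction from $U$ to $U^\circ$ is an isomorphism on associated graded spaces. By completeness it is an isomorphism. Now (Q1) shows that $\pi_*\mathcal A^C_{\mathfrak p}$ is independent of $C$.

The sheaf $\mathcal A^C_{\mathfrak p}$ has no higher cohomology on $U$. The Koszul resolution of $\mathbb C_\lambda$ therefore shows that $\pi_*\mathcal A^C_\lambda$ is the specialization of $\pi_*\mathcal A^C_{\mathfrak p}$ at $\lambda$. ∎

### 5.2. Exactness of direct images

The next lemma is a relative form of the direct summand argument of Beilinson and Bernstein [BB].

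**Lemma 5.2.** Let $\chi\in C\cap\Lambda$. Suppose that abelian localization holds for $\mathcal A^C_{\lambda+m\chi}$ for all $m\ge0$. Let $M$ be a coherent $\mathcal A^C_\lambda$-module, and let $U$ be the preimage of a conical affine open subset of $Y$. Then:

1. $H^i(U,M)=0$ for $i>0$.
2. If $\Gamma(U,M)=0$, then $M|_U=0$.

The same holds for right modules, with $\lambda-m\chi$ in place of $\lambda+m\chi$.

*Proof.* Let $\mathcal E$ be the translate of the free module $\mathcal A^C_{\lambda+m\chi}$ by $-m\chi$. Both $\mathcal E$ and $\mathcal A^C_\lambda$ are projective generators of the category of coherent $\mathcal A^C_\lambda$-modules. So each is a direct summand of a finite sum of copies of the other.

Apply $\mathcal Hom(\bullet,M)$. We find that each of the sheaves of vector spaces $M$ and $M(m\chi)$ is a direct summand of a finite sum of copies of the other. Hence it suffices to prove both claims for $M(m\chi)$, for a single $m$.

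The line bundle $\mathcal O(\chi)$ is ample. So for $m\gg0$, the sheaf $\operatorname{gr}M\otimes\mathcal O(m\chi)$ has no higher cohomology on $U$ and is generated by its sections over $U$. Both claims now follow from the principle in Section 2.2. The proof for right modules is the same. ∎

Put $C'=C^F$, and let $\pi':X^{C'}\to Y$ be the contraction.

**Proposition 5.3.** Let $\lambda=\lambda_0+k\chi$, where $\chi\in C\cap\Lambda$ and $k\gg0$.

1. The functor $\pi_*$ is exact on coherent left $\mathcal A^C_\lambda$-modules, and $\operatorname{Supp}\pi_*M=\pi(\operatorname{Supp}M)$.
2. The functor $\pi'_*$ is exact on coherent right $\mathcal A^{C'}_\lambda$-modules, and $\operatorname{Supp}\pi'_*N=\pi'(\operatorname{Supp}N)$.

*Proof.* Conical affine open subsets form a base of the conical topology on $Y$. So part (1) follows from (Q2) and Lemma 5.2.

For (2), choose $\mu\in F\cap\Lambda$ such that $\mathcal O(\mu)$ is the pullback of a very ample line bundle on $Y$. After multiplying $\mu$ by a large integer, we may assume that $\chi'=\mu-\chi$ lies in $C'$. Note that

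$$\lambda-k\mu=\lambda_0-k\chi'.$$

By (Q2), for $k\gg0$ the right-handed version of Lemma 5.2 applies on $X^{C'}$ at this parameter. So its conclusions hold for $N(k\mu)$.

It remains to compare $N$ with $N(k\mu)$. The variety $Y$ is covered by the affine sets $V_s=\{s\ne0\}$, where $s$ is a homogeneous section of $\mathcal O(\mu)$. On $\pi'^{-1}(V_s)$, the bundle $\mathcal O(k\mu)$ is trivial and has no higher cohomology. So $s^k$ lifts to a section $\tilde s$ of the translation bimodule, and $\tilde s$ is a free generator.

The map $n\mapsto n\otimes\tilde s$ is then an isomorphism of sheaves $N\cong N(k\mu)$ over $V_s$. Hence the conclusions of Lemma 5.2 hold for $N$ over every conical affine subset of $V_s$. This proves (2). ∎

There are finitely many faces, so we may assume that Proposition 5.3 holds for $\lambda=\lambda_C$ and all $F\le C$.

## 6. Wall-crossing and dimension of support

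### 6.1. Perversity

Keep the notation $C'=C^F$, and put $\lambda=\lambda_C$ and $A=A_\lambda$.

**Proposition 6.1.** For $M\in D^b(\operatorname{Coh}^C)$ we have

$$\pi'(\operatorname{Supp}\mathfrak{WC}_{C'\leftarrow C}M)=\pi(\operatorname{Supp}M).\tag{6.1}$$

The functor $\mathfrak{WC}_{C'\leftarrow C}$ restricts to an equivalence on complexes with holonomic cohomology. This equivalence is perverse with respect to $\delta_F$.

*Proof.* *Step 1.* Represent $\Gamma(M)$ by a bounded complex $P$ of finitely generated projective $A$-modules. Set

$$Q=\mathcal A^C_\lambda\otimes_AP,\qquad\bar Q=\bar{\mathcal A}_\lambda\otimes_AP,\qquad Q'=\mathcal A^{C'}_\lambda\otimes_AP.$$

Then $Q$ represents $M$ and $Q'$ represents $\mathfrak{WC}_{C'\leftarrow C}M$. By Lemma 5.1, we have equalities of complexes

$$\pi_*Q=\bar Q,\qquad \pi'_*(Q'^\vee)=\bar Q^\vee.$$

Proposition 5.3 therefore gives

$$H^i(\bar Q)=\pi_*H^i(Q),\qquad H^i(\bar Q^\vee)=\pi'_*H^i(Q'^\vee).\tag{6.2}$$

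*Step 2.* A bounded complex of projectives that is acyclic on an affine open set is contractible there. So such a complex has the same support as its dual. Together with (6.2) and Proposition 5.3, this gives

$$\pi(\operatorname{Supp}Q)=\operatorname{Supp}\bar Q=\operatorname{Supp}\bar Q^\vee=\pi'(\operatorname{Supp}Q'^\vee)=\pi'(\operatorname{Supp}Q').$$

This is (6.1). By Section 2.3, $Q$ has holonomic cohomology if and only if $Q'$ does. So our functor restricts to an equivalence, and (6.1) gives condition (a) of Definition 1.1.

*Step 3.* Let $M$ be a holonomic module with $\dim\pi(\operatorname{Supp}M)\le d-j$. By (6.2), $\bar Q$ is a resolution of $\pi_*M$. Hence

$$H^i(\bar Q^\vee)=\mathcal Ext^i(\pi_*M,\bar{\mathcal A}_\lambda).$$

Put $N^i=H^i(Q'^\vee)$. This is a holonomic right module. Apply Lemma 2.1 on the Gorenstein variety $Y$, and then use (6.2) and Proposition 5.3(2). We get

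$$N^i=0\ \text{ for }i<d+j,\qquad\dim\pi'(\operatorname{Supp}N^i)\le2d-i\ \text{ for all }i.\tag{6.3}$$

*Step 4.* The complex $Q'$ is the dual of $Q'^\vee$. By Lemma 2.1(3), the spectral sequence computing its cohomology has a single nonzero row. So

$$H^m(Q')=\mathcal Ext^d(N^{d-m},\mathcal A^{C'}_\lambda).$$

By (6.3), this vanishes for $m>-j$. For $m<-j$, the image of its support in $Y$ has dimension at most $d+m\le d-j-1$. This is condition (b). ∎

By (Q4), every wall-crossing functor is a composition of functors as in Proposition 6.1. So all of them preserve holonomicity.

### 6.2. The action on $K_0$

The next lemma adapts an argument from [BL, Section 8.3].

**Lemma 6.2.** Let $\lambda\in\mathfrak p$ and $\xi\in\Lambda$. The class of $R\Gamma(\mathcal L^C_{\lambda,\xi})$ in the Grothendieck group of Harish-Chandra $A_{\lambda+\xi}$-$A_\lambda$-bimodules does not depend on $C$.

*Proof.* Put $H^i=H^i(\mathcal X^C,\mathcal L^C_{\mathfrak p,\xi})$. We have

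$$R\Gamma(\mathcal L^C_{\lambda,\xi})=R\Gamma(\mathcal L^C_{\mathfrak p,\xi})\otimes^L_{\mathbb C[\mathfrak p]}\mathbb C_\lambda.$$

So the class in question is $\sum_i(-1)^i[H^i\otimes^L\mathbb C_\lambda]$. The term with $i=0$ is independent of $C$, by (Q1). We show that the other terms vanish.

*Step 1.* Refilter $A_{\mathfrak p}$ so that $\mathbb C[\mathfrak p]$ has degree $0$. The associated graded algebra is commutative and finitely generated. By generic freeness, there is a nonzero $f\in\mathbb C[\mathfrak p]$ such that all $H^i$ become free over $\mathbb C[\mathfrak p][f^{-1}]$. So $H^i\otimes\mathbb C_\eta=H^i(\mathcal L^C_{\eta,\xi})$ whenever $f(\eta)\ne0$.

By (Q2), we can choose such an $\eta$ with abelian localization at $\eta+\xi$. Then these fibers vanish for $i>0$. Since $H^i$ is finitely generated over $A_{\mathfrak p}$, it is killed by a power of $f$ for $i>0$.

*Step 2.* Choose a line $\ell$ through $\lambda$ on which $f$ is not identically zero. Let $t$ be a coordinate on $\ell$ that vanishes at $\lambda$. For $i>0$, each bimodule $B=\operatorname{Tor}_m^{\mathbb C[\mathfrak p]}(H^i,\mathbb C[\ell])$ is killed by a nonzero polynomial in $t$. Its contribution to $[H^i\otimes^L\mathbb C_\lambda]$ is $\pm([B/tB]-[\ker t|_B])$.

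This difference is additive in short exact sequences. It vanishes if $t$ acts on $B$ by a scalar. Since $B$ has a finite filtration with such quotients, the contribution is zero. ∎

**Proposition 6.3.** For any chambers $C,C'$, the functor $\mathfrak{WC}_{C\leftarrow C'}\mathfrak{WC}_{C'\leftarrow C}$ acts trivially on $K_0(\operatorname{Hol}^C)$.

*Proof.* Put $\lambda=\lambda_C$, $\lambda'=\lambda_{C'}$ and $\xi=\lambda'-\lambda$. Let $M$ be a holonomic $\mathcal A^C_\lambda$-module and $N=\Gamma(M)$. Then

$$R\Gamma\big((\mathfrak{WC}_{C'\leftarrow C}M)(\xi)\big)=R\Gamma(\mathcal L^{C'}_{\lambda,\xi})\otimes^L_{A_\lambda}N,\qquad R\Gamma(M(\xi))=R\Gamma(\mathcal L^C_{\lambda,\xi})\otimes^L_{A_\lambda}N.$$

By (Q3) and Lemma 6.2, these two complexes have the same class in the Grothendieck group of holonomic $A_{\lambda'}$-modules.

Apply the functor $\mathcal A^C_{\lambda'}\otimes^L_{A_{\lambda'}}\bullet$ to both. The first complex gives $\mathfrak{WC}_{C\leftarrow C'}\mathfrak{WC}_{C'\leftarrow C}M$, by definition. The second gives $M(\xi)$, by the derived equivalence in (Q2). ∎

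## 7. Cross-walling

We use the notation of Section 2.5.

### 7.1. Long cross-walling

**Proposition 7.1.** The functor $\mathfrak{CW}^{-1}_{-\nu\leftarrow\nu}$ is perverse with respect to $-\operatorname{GKdim}$ on both sides. The functor $\mathfrak{CW}_{\nu\leftarrow-\nu}\mathfrak{CW}_{-\nu\leftarrow\nu}$ acts trivially on $K_0$.

*Proof.* By (O1) and (O3), $\mathfrak{CW}_{-\nu\leftarrow\nu}$ sends $[\Delta_\nu(p)]$ to $(-1)^d[\Delta_{-\nu}(p)]$. This gives the second claim.

For the first, put $\Psi=\mathfrak{CW}^{-1}_{-\nu\leftarrow\nu}[d]$. By (O3), it maps the standard objects bijectively to the costandard ones, as do the long wall-crossing functors. Therefore:

* $\Psi\circ\mathfrak{WC}^{-1}_{-C\leftarrow C}$ matches the costandard objects;
* $\mathfrak{WC}^{-1}_{C\leftarrow-C}\circ\Psi$ matches the standard objects.

In the derived category of a highest weight category, $D^{\le0}$ is generated under extensions by the nonnegative shifts of standard objects. Dually, $D^{\ge0}$ is generated by the nonpositive shifts of costandard objects. So both compositions are t-exact.

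Now apply Proposition 6.1 with $F=\{0\}$. Here $\delta_F=d-\operatorname{GKdim}$, by Proposition 5.3(1). The first composition shows that $\Psi$ is perverse with source function $d-\operatorname{GKdim}$. The second shows that it is perverse with target function $d-\operatorname{GKdim}$.

The source function of a perverse equivalence is determined by the functor: $-\delta(L)$ is the top degree of the cohomology of $\Psi L$. The target function is then determined by condition (a). So both functions equal $d-\operatorname{GKdim}$. Shifting by $-d$ finishes the proof. ∎

### 7.2. Parabolic induction

Let $F\le\nu$ and $\nu_0\in F$, and grade $A$ by $\nu_0$. Write $\kappa=\kappa_F$.

Each $\operatorname{gr}A^i$ is finitely generated over $\operatorname{gr}A^0$. So the generalized $h$-eigenspaces of a module in $\mathcal O_\nu$ are finitely generated over $A^0$. Hence the modules with $\kappa\le m$ form a Serre subcategory, for every $m$.

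Let $N\in\mathcal O_\nu(\underline A)$ be simple. The element $h$ acts on $N$ by a scalar $a$. The module $\Delta(N)$ has $N$ as its $a$-eigenspace, and its other eigenvalues lie in $a-\mathbb Z_{>0}$. So there is an exact sequence

$$0\to K\to\Delta(N)\to L(N)\to0,\tag{7.1}$$

where $L(N)$ is simple and all eigenvalues of $h$ on $K$ lie in $a-\mathbb Z_{>0}$.

Every simple in $\mathcal O_\nu$ is of the form $L(N)$, with $N$ its top eigenspace. There are finitely many simples, so we can argue by induction on the real part of $a$.

**Lemma 7.2.** We have $\kappa(\Delta(N))=\kappa(L(N))=\operatorname{GKdim}N$.

*Proof.* Both modules have $N$ as an eigenspace. Every eigenspace of $\Delta(N)$ is a quotient of some $A^{-i}\otimes_{A^0}N$. The associated graded of this module is a quotient of $\operatorname{gr}A^{-i}\otimes_{\operatorname{gr}A^0}\operatorname{gr}N$. So its support lies in the support of $N$. ∎

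**Proposition 7.3.** The functor $\Psi=\mathfrak{CW}^{-1}_{\nu\leftarrow\nu^F}$ is perverse with respect to $-\kappa$ on both sides. The functor $\mathfrak{CW}_{\nu\leftarrow\nu^F}\mathfrak{CW}_{\nu^F\leftarrow\nu}$ acts trivially on $K_0$.

*Proof.* *Step 1.* The tangent weights of a component $Z$ of $X^{\nu_0}$ are those that vanish on $F$. So $\nu$ and $\nu^F$ lie in opposite chambers for $Z$.

By (O4), $\Psi\Delta\cong\Delta\underline\Psi$, where $\underline\Psi$ is a product of inverse long cross-walling functors. By Proposition 7.1, $\underline\Psi$ is perverse with respect to $-\operatorname{GKdim}$.

By (7.1), the classes $[\Delta(N)]$ span $K_0$. So the claim on $K_0$ follows from (O4) and Proposition 7.1.

*Step 2.* Let $\mathcal C_j,\mathcal D_j$ and $\mathcal C'_j,\mathcal D'_j$ be the filtrations defined by $-\kappa$ on the source and the target. Use (7.1), Lemma 7.2 and induction. We see that each of $\mathcal D_j$ and $\mathcal D'_j$ is generated, as a triangulated category, by the objects $\Delta(N)$ with $\operatorname{GKdim}N\le-j$. By Step 1 and the exactness of $\Delta$, condition (a) holds.

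*Step 3.* Let $L(N)\in\mathcal C_j$. Then $\Psi\Delta(N)=\Delta(\underline\Psi N)$ lies in $D^{\le-j}$. The kernel $K$ in (7.1) lies in $\mathcal C_j$ by Lemma 7.2, so $\Psi K\in D^{\le-j}$ by induction. Hence $\Psi L(N)\in D^{\le-j}$. This is the first half of condition (b).

*Step 4.* By Step 3, the induced equivalence

$$\Psi[-j]:\mathcal D_j/\mathcal D_{j+1}\to\mathcal D'_j/\mathcal D'_{j+1}$$

is right t-exact. We claim that its inverse is right t-exact too.

Let $N'$ be simple with $\operatorname{GKdim}N'\le-j$. Modulo modules of dimension less than $-j$, the complex $\underline\Psi^{-1}N'[j]$ is concentrated in degree $0$. By Lemma 7.2, the same holds for $\Psi^{-1}\Delta(N')[j]$ modulo $\mathcal D_{j+1}$. The induction of Step 3 now proves the claim.

A functor whose left adjoint is right t-exact is left t-exact. So $\Psi[-j]$ is t-exact on the quotient. This is the second half of (b). ∎

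### 7.3. Annihilators

**Lemma 7.4.** Let $I\subset A$ be a two-sided ideal, and let $L\in\mathcal O_\nu$ satisfy $IL=0$. Then $I$ annihilates the cohomology of $M=\mathfrak{CW}_{\nu'\leftarrow\nu}L$.

*Proof.* Let $u:L\to M$ be the morphism in $D^b(A\text{-mod})$ that corresponds to $\operatorname{id}_M$ under (O2). By (O1), $R\operatorname{Hom}_A(I,M)$ lies in $D^b(\mathcal O_{\nu'})$. So (O2) and adjunction show that composition with $1\otimes u$ is a bijection

$$\operatorname{Hom}(I\otimes^L_AM,M)\to\operatorname{Hom}(I\otimes^L_AL,M).$$

It sends the multiplication map $m_M$ to $u\circ m_L$.

The complex $I\otimes^L_AL$ lies in $D^{\le0}$, so $m_L$ is determined by its effect on $H^0$. Since $IL=0$, we get $m_L=0$. Hence $m_M=0$.

For $x\in I$, the action of $x$ on $M$ factors through $m_M$ in the derived category of vector spaces. So $x$ acts on the cohomology by zero. ∎

## 8. Proofs of the main theorems and some questions

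### 8.1. Proof of Theorem 1.2

Part (1) is Proposition 6.1. Claims (I), (II) and (III) of Section 3 are (Q4), Proposition 6.1 and Proposition 6.3. So Proposition 3.1 gives the action of $\operatorname{Cact}(\mathcal H_X)$.

By (6.1), we have $\pi'(\operatorname{Supp}\phi_{F,C}L)\subset\pi(\operatorname{Supp}L)$. Relation (C1) gives the reverse inclusion. ∎

### 8.2. Proof of Theorem 1.3

Part (1) is Proposition 7.3. The functors $\Phi_{\nu'\leftarrow\nu}=\mathfrak{CW}^{-1}_{\nu\leftarrow\nu'}$ satisfy (I) by (O2). They satisfy (II) and (III) by Proposition 7.3. So (2) follows from Proposition 3.1.

Let us prove (3). By (III), the functors $\Phi_{\nu^F\leftarrow\nu}$ and $\mathfrak{CW}_{\nu^F\leftarrow\nu}$ agree on $K_0$. So the image $L'$ of a simple $L$ under the bijection is a constituent of the cohomology of $\mathfrak{CW}_{\nu^F\leftarrow\nu}L$. Lemma 7.4 gives $\operatorname{Ann}L\subset\operatorname{Ann}L'$. Relation (C1) gives equality.

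Finally, we prove (4). By (O1), a wall-crossing functor is an equivalence of the ambient derived categories that matches the subcategories $D^b(\mathcal O_\nu)$ for all $\nu$. So it restricts to a perverse equivalence on each of them, and its bijection preserves the simples of category $\mathcal O$.

By the characterization in (O2), wall-crossing functors commute with cross-walling functors, and hence with their inverses. Apply Lemma 4.2 to the square formed by a wall-crossing pair and a cross-walling pair. ∎

### 8.3. What remains open

Losev also suggested cactus relations for rational Cherednik algebras of arbitrary complex reflection groups. Our theorems assume a symplectic resolution, so they do not cover that case. The smoothness of $X^C$ is used in Lemma 2.1(3). Proposition 3.1 reduces the Cherednik case to claims (I)–(III).

We also do not treat the affine arrangements that govern representations in large characteristic. Nor do we compare our actions with the monodromy of eigenvectors of quantum multiplication, as proposed in [KR].
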